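# Small Menus, Single Prices, and the Hardness of Learning Auctions

Claude

*Autonomous unpublished manuscript*

## Abstract

We study the *small-menu problem*: given a distribution over a buyer's values for $m$ items, find a mechanism that competes with the best menu of $k$ priced lotteries. If the buyer's value for his favorite outcome lies in $[1,H]$, a single posted price is a $(1+\ln H)$-approximation. We show that this trivial algorithm is optimal, for both unit-demand and additive buyers.

For an explicitly given distribution and any constants $H$ and $C$, it is NP-hard to distinguish two cases. In one, a deterministic menu of size $m$ extracts almost the full surplus. In the other, no menu of $m^C$ lotteries noticeably beats a single price. This resolves the bi-criteria open problem of Dughmi, Han, and Nisan [DHN14], and locates the approximation threshold at exactly $1+\ln H$. For values in $[0,1]$, the additive threshold is exactly $1/e$.

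For a distribution given by samples, we obtain the same threshold with no restriction on the form of the output, which may be any truthful mechanism computed by a circuit. This result assumes that learning parity with noise, or learning with errors, in dimension $d$ takes time $2^{d^{1/2+\Omega(1)}}$. Polynomially many samples determine a nearly optimal auction for our distributions, yet no efficient learner improves on a single price.

## 1 Introduction

A seller who wants to design an auction from data has an obvious strategy: collect a sample of valuations and optimize revenue on it. With a single buyer this is a linear program [BCKW10]. However, its solution may offer a different lottery to every sampled type and earn very little from a fresh buyer. The standard remedy is to limit the size of the menu. The revenue of every small menu can be estimated from polynomially many samples [DHN14, BSV18], so what remains is the algorithmic problem of finding a good one.

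Dughmi, Han, and Nisan [DHN14] posed this problem for a unit-demand buyer with correlated values. They showed that the best menu of size $k$ is NP-hard to approximate within a constant smaller than $e/(e-1)$. They also observed that this is no obstacle to learning, since a menu of size $\mathrm{poly}(k,m,H)$ still generalizes. Their first open problem asks whether one can efficiently find such a larger menu that competes with the best menu of size $k$. Cheng, Cheung, Dughmi, Emamjomeh-Zadeh, Han, and Teng [CCD+15] gave an additive polynomial-time approximation scheme (PTAS) for $k=1$, as the first application of their mixture selection framework, and left the general question open.

This paper answers the question. In the worst case, an efficient seller can do no better than to ignore which items the buyer likes and post one price.

### Our Results

Call a distribution *$H$-bounded* if the buyer's value for his favorite outcome always lies in $[1,H]$. The expectation of this value is the *surplus*, which bounds the revenue of every mechanism. A *single price* means a common price for all items when the buyer is unit-demand, and a price for the grand bundle when he is additive. The best single price always earns a $1/(1+\ln H)$ fraction of the surplus.

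First, we show that beating this guarantee is NP-hard, however large a polynomial blow-up in menu size is allowed (Theorem 3.1). The hardness holds even when the benchmark is an item pricing, or a menu of bundles, that extracts almost the entire surplus. Three sharp thresholds follow, each for both kinds of buyer.

1. **Multiplicative approximation.** For every constant $H$, the best ratio for the bi-criteria problem is exactly $1+\ln H$.
2. **Additive approximation.** When the value of every outcome lies in $[0,1]$, the best additive error is exactly $1/e$.
3. **Menu size.** With $n$ buyer types, linear programming finds an optimal menu, and it has at most $n$ entries. With $n^{1-\epsilon}$ entries it is already hard to beat a single price, even if $n^{\epsilon}$ entries suffice for almost the full surplus.

Second, we remove the requirement that the algorithm write down a menu (Theorem 4.2). Under a subexponential hardness assumption on noisy linear equations, the threshold $1+\ln H$ holds for learners that output an arbitrary truthful mechanism. Here $H$ may be as large as $m$, and the mechanism may be only approximately truthful. Cole and Roughgarden [CR14] asked for natural settings in which learning a good auction is statistically easy but computationally hard. This is such a setting, and it has a single buyer with linear utility.

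Third, for completeness, we extend the PTAS of [CCD+15] from one lottery to any constant number (Theorem 5.1). For a unit-demand buyer, the growth of $k$ is therefore necessary for hardness at constant $H$.

Both hardness proofs write a valuation as a *level* times a *shape*. The level is the buyer's willingness to pay, and the shape says which items he likes. To beat a single price, the seller must infer the level from the shape, using offers that tempt low types but not high types. In the first proof, a small menu that does this can be decoded into a good labeling of a label cover instance. The difficulty is that the menu may be far larger than the instance, and so could memorize it. We prevent this by attaching random keys to the labels, and showing that an allocation can exploit only the few keys it has guessed. In the second proof the shape is an encryption of the level. The good menu decrypts it through a Merlin–Arthur protocol in which the buyer plays Merlin.

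### Additional Discussion of Related Work

Menu size as a measure of complexity is due to Hart and Nisan [HN13]. The main lower bound of [DHN14] exhibits distributions on which every mechanism with a short description loses a factor $\Omega(\log H)$. That bound is information-theoretic, and does not apply when a good small menu exists. For independent values the picture is different: there is a quasipolynomial-time approximation scheme for a unit-demand buyer [KMS+19] and a PTAS for an additive buyer [LSX26].

The logarithmic guarantee of a single price is well known [GHK+05], as is the hardness of finding the best item pricing [Bri08, CCKK12]. Those hardness results require the output to be an item pricing, and lotteries can earn far more [BCKW10]. Polynomial sample bounds for simple classes of mechanisms appear in [MR16, BSV18]. Our results apply in particular to neural methods for auction design [DFN+19]: Theorem 3.1 covers those that train a menu of polynomial width, and Theorem 4.2 covers general networks.

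In learning theory, it is NP-hard to learn a noisy conjunction by a halfspace [FGRW12] or by a function of constantly many halfspaces [GS21], and to learn a DNF by a union of halfspaces [ABF+08]. Our first reduction is in this tradition. Without its keys it resembles the reduction from label cover to red-blue set cover [CDKM00], and its additive version uses noise in the manner of Håstad [Hås01].

Our second reduction follows the approach of [KV94, KS09], in which a learner is made to decrypt. Vardi [Var26] recently used an assumption of similar strength, and a blockwise expansion of inner products, to prove hardness of learning juntas. We also need a large margin between accepted and rejected offers. We get it from the protocol of Aaronson and Wigderson [AW09], which we turn into vectors as in [ARW17].

## 2 Framework

There are $m$ items, and a valuation is a vector $v\in\mathbb R_{\ge0}^m$. The set of *allocations* is $X=\{x\ge 0:\sum_a x_a\le1\}$ for a unit-demand buyer, and $X=[0,1]^m$ for an additive buyer. An allocation $x$ is worth $x\cdot v$, and it is *deterministic* if $x\in\{0,1\}^m$. We write $\|v\|=\max_{x\in X}x\cdot v$. This is the $L^\infty$ norm for a unit-demand buyer and the $L^1$ norm for an additive buyer. Statements apply to both buyers unless we say otherwise.

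A *mechanism* maps each valuation $v$ to an allocation $x(v)$ and a payment $p(v)\ge0$. Its *utility function* is $u(v)=x(v)\cdot v-p(v)$. It is *truthful* if $u(v)\ge0$ and $u(v)\ge x(v')\cdot v-p(v')$ for all $v,v'$.

A *menu* of size $k$ consists of $k$ pairs $(x,p)$, in addition to the free option $(0,0)$. The buyer picks a pair maximizing $x\cdot v-p$, breaking ties toward higher prices, and this defines a truthful mechanism. We call a function *$K$-piece* if it is the maximum of at most $K$ functions $w\mapsto x\cdot w-p$ with $x\in X$ and $p\in\mathbb R$. The utility function of a menu of size $k$ is $(k+1)$-piece.

For a distribution $\mathcal D$ over valuations, let $\mathrm{Rev}_k(\mathcal D)$ be the supremum revenue of menus of size at most $k$, and let
$$\mathrm{Val}(\mathcal D)=\mathbb E\|v\|,\qquad \mathrm{Price}(\mathcal D)=\sup_p\ p\cdot\Pr[\|v\|\ge p].$$
A single price is a menu of size at most $m$. We record its standard guarantee.

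**Proposition 2.1.** *If $\|v\|\in[1,H]$ always, then $\mathrm{Val}(\mathcal D)\le(1+\ln H)\,\mathrm{Price}(\mathcal D)$. If $\|v\|\le 1$ always, then $\mathrm{Val}(\mathcal D)\le\mathrm{Price}(\mathcal D)+1/e$.*

*Proof.* Let $r=\mathrm{Price}(\mathcal D)$, so that $\Pr[\|v\|\ge p]\le\min(1,r/p)$. In the first case $r\ge1$, and integrating gives $\mathrm{Val}(\mathcal D)\le 1+r\ln H\le r(1+\ln H)$. In the second case it gives $\mathrm{Val}(\mathcal D)\le r+r\ln(1/r)\le r+1/e$. ∎

### Ladders

All our hard distributions have the following form.

**Definition 2.2 (Ladder).** Fix $H>1$ and a step $\gamma>0$. Let $h_\ell=(1+\gamma)^\ell$, and let $L$ be the largest integer with $h_L\le H$. A *ladder* is given by finitely supported distributions $\mathcal W_0,\dots,\mathcal W_L$ on *shapes*, which are vectors $w\ge0$ with $\|w\|=1$. To sample from it, draw a *level* $\ell\in\{0,\dots,L\}$ with $\Pr[\text{level}\ge\ell]=1/h_\ell$, draw $w\sim\mathcal W_\ell$, and output $h_\ell w$.

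Level $\ell<L$ has probability $\mu_\ell=\gamma/h_{\ell+1}$, and level $L$ has probability $\mu_L=1/h_L$. Every ladder $\mathcal D$ is $H$-bounded. Since $(L+1)\gamma\ge\ln H$, it satisfies
$$\mathrm{Price}(\mathcal D)=1,\qquad \mathrm{Val}(\mathcal D)=1+\frac{L\gamma}{1+\gamma}\ge\frac{1+\ln H}{1+\gamma}.\tag{2.1}$$

### Separation and Domination

A menu extracts the surplus of a ladder if each level can be offered something that higher levels do not want.

**Definition 2.3 (Separation).** Sets of allocations $\mathcal X_0,\dots,\mathcal X_L$ *$\eta$-separate* a ladder if, for every $\ell$, both of the following hold with probability at least $1-\eta$ over $w\sim\mathcal W_\ell$:

1. Some $x\in\mathcal X_\ell$ has $x\cdot w\ge1-\eta$.
2. Every $x\in\mathcal X_0\cup\dots\cup\mathcal X_{\ell-1}$ has $x\cdot w\le\eta$.

**Lemma 2.4.** *If $\mathcal X_0,\dots,\mathcal X_L$ $\eta$-separate a ladder $\mathcal D$ and $\eta<1/2$, then a menu of size $\sum_\ell|\mathcal X_\ell|$ using these allocations earns at least $(1-3\eta)\mathrm{Val}(\mathcal D)$.*

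*Proof.* Offer each allocation in $\mathcal X_\ell$ at price $(1-2\eta)h_\ell$. Consider a buyer at level $\ell$ whose shape satisfies both conditions. Some entry of his own level gives him utility at least $\eta h_\ell$. The free option and all entries of lower levels give him strictly less. He therefore pays at least $(1-2\eta)h_\ell$, and the revenue is at least $(1-\eta)(1-2\eta)\mathrm{Val}(\mathcal D)$. ∎

Conversely, a mechanism gains nothing over a single price unless its utility function favors the shapes of some level over those of the next. The proof is a discrete form of Myerson's argument [Mye81].

**Lemma 2.5 (Domination).** *Suppose the utility function of a truthful mechanism satisfies*
$$\mathbb E_{w\sim\mathcal W_{\ell-1}}[u(h_\ell w)]\le\mathbb E_{w\sim\mathcal W_{\ell}}[u(h_\ell w)]+\xi h_\ell\qquad\text{for }\ell=1,\dots,L.$$
*Then its revenue on the ladder is at most $1+L\xi$. This holds even if payments may be negative.*

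*Proof.* Let $U_\ell$ and $P_\ell$ be the expected utility and payment at level $\ell$. For $\ell<L$, type $h_{\ell+1}w$ may report $v=h_\ell w$, so
$$u(h_{\ell+1}w)\ge(1+\gamma)\,x(v)\cdot v-p(v)=(1+\gamma)u(v)+\gamma p(v).$$
Take expectations over $w\sim\mathcal W_\ell$, apply the hypothesis, and divide by $h_{\ell+1}$. This gives
$$\mu_\ell P_\ell\le\frac{U_{\ell+1}}{h_{\ell+1}}-\frac{U_\ell}{h_\ell}+\xi .$$
At the top level $P_L+U_L\le h_L$, so $\mu_LP_L\le1-U_L/h_L$. Summing over levels, the revenue is at most $1-U_0+L\xi\le1+L\xi$. ∎

## 3 Menu Design in the Explicit Input Model

In this section the input is a list of $n$ valuations, and $\mathcal D$ is the uniform distribution on the list. We prove the following.

**Theorem 3.1.** *Fix $H>1$, $\epsilon>0$, and an integer $C\ge1$, and let the buyer be either unit-demand or additive. Given an explicit $H$-bounded distribution $\mathcal D$ on $m$ items with $\mathrm{Price}(\mathcal D)=1$, it is NP-hard to distinguish the following cases.*

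- ***Yes:** A menu of at most $m$ deterministic allocations earns at least $1+\ln H-\epsilon$.*
- ***No:** $\mathrm{Rev}_{m^C}(\mathcal D)\le1+\epsilon$.*

Most of the work goes into two distributions $\mathcal P$ and $\mathcal N$ over vectors, which we call *positive* and *negative*. In the Yes case, a few allocations serve all positive vectors and are nearly worthless on most negative vectors. In the No case, no function with polynomially many pieces is noticeably larger on $\mathcal P$ than on $\mathcal N$. We then stack copies of this pair into a ladder.

### 3.1 Background: Label Cover

A label cover instance consists of a biregular bipartite graph $(I,J,E)$, alphabets $\Sigma$ and $\Gamma$, and a map $\pi_{ij}:\Sigma\to\Gamma$ for each edge. We write $i\sim j$ for adjacency. A labeling $\sigma$ assigns labels from $\Sigma$ to $I$ and from $\Gamma$ to $J$. It satisfies the edge $ij$ if $\pi_{ij}(\sigma(i))=\sigma(j)$. The *value* of the instance is the largest fraction of edges satisfied by a labeling.

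**Theorem 3.2** ([ALM+98, Raz98]; see [Fei98] for regularity). *For every $s>0$, it is NP-hard to distinguish instances of value $1$ from instances of value at most $s$. This holds with degrees and alphabet sizes that are constants depending only on $s$.*

We use low value only through the next lemma. If each vertex of $I$ holds a short list of labels, then the lists around a typical $j$ have many disjoint projections. A random subset of $\Gamma$ is likely to contain one of them. Call $B\subseteq\Gamma$ *$\eta$-random* if it contains each label independently with probability $\eta$.

**Lemma 3.3.** *For every $\eta\in(0,1)$ and integer $\lambda\ge1$ there is an $s>0$ with the following property. Take an instance of value at most $s$, lists $A_i\subseteq\Sigma$ of size at most $\lambda$, and numbers $f_{ij}\in[0,1]$ on the edges. For a uniform $j\in J$ and an $\eta$-random $B$,*
$$\mathbb E_{j,B}\Big[\max\{f_{ij}: i\sim j,\ \pi_{ij}(A_i)\subseteq B\}\Big]\ge\mathbb E_{ij\in E}[f_{ij}]-2\eta,$$
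*where the maximum of the empty set is $0$.*

*Proof.* Choose an integer $r$ with $(1-\eta^\lambda)^r\le\eta$, and let $s=\eta/(r\lambda^2)$. Enlarging a list can only decrease the left side, so we may assume the lists are nonempty.

For each $j$, scan its neighbors in decreasing order of $f_{ij}$. Select $i$ if $\pi_{ij}(A_i)$ is disjoint from the projected lists already selected, and stop after $r$ selections. Let $\Lambda_j$ be the union of the selected projected lists, so $1\le|\Lambda_j|\le r\lambda$.

Mark the edge $ij$ if $\pi_{ij}(A_i)$ meets $\Lambda_j$. If we label each $i$ at random from $A_i$ and each $j$ at random from $\Lambda_j$, every marked edge is satisfied with probability at least $1/(r\lambda^2)$. Hence at most an $\eta$ fraction of the edges are marked.

Suppose $ij$ is unmarked. Had the scan at $j$ reached $i$, it would have selected $i$, and the edge would be marked. So $r$ neighbors $i'$ were selected earlier, each with $f_{i'j}\ge f_{ij}$. Their projected lists are disjoint, so $B$ contains one of them with probability at least $1-(1-\eta^\lambda)^r\ge1-\eta$. The expected maximum at $j$ is therefore at least $f_{ij}-\eta$. Averaging over all edges proves the lemma, since a uniform edge has a uniform endpoint in $J$. ∎

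### 3.2 Encoding Labels as Valuations

Fix a rational $\eta\in(0,1)$ and an instance with constant degrees and alphabets. Let $q$ be the smallest prime that is at least $1/\eta$. Let $t=q^\tau$ be the smallest power of $q$ that exceeds both $|I|+|J|$ and a sufficiently large constant.

A *slot* is a pair $\omega=(i,\alpha)\in I\times\Sigma$. Each slot gets an independent uniform *key* $c_\omega\in\mathbb F_q^\tau$. We write $c$ for all the keys, and $c_i$ for the keys of the slots $\{i\}\times\Sigma$. The *window* of $j\in J$ is $\Omega_j=\{(i,\alpha):i\sim j,\ \alpha\in\Sigma\}$. All windows have the same constant size, and we let $Q=q^{|\Omega_j|}$.

For a set $S\subseteq\Omega_j$ of *active* slots, we define a vector $w(j,S,c)$ as follows.

- **Unit-demand buyer.** The items are the pairs $(\omega,z)$ with $\omega$ a slot and $z\in\mathbb F_q^\tau$. The vector $w(j,S,c)$ is the indicator of $\{(\omega,c_\omega):\omega\in S\}$.
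- **Additive buyer.** The items are the triples $(j,r,y)$ with $j\in J$, $r\in\mathbb F_q^\tau$ and $y\in\mathbb F_q^{\Omega_j}$. The vector $w(j,S,c)$ is the distribution of the following random item $(j,r,y)$. Draw $r$ uniformly, and then draw the coordinates of $y$ independently. For $\omega\notin S$, the coordinate $y_\omega$ is uniform. For $\omega\in S$, set $y_\omega=\langle r,c_\omega\rangle$ with probability $1-\eta$, and draw it uniformly otherwise.

In both cases the number of items $m_0$ satisfies $|I|\,t\le m_0\le t^3$.

A positive vector activates all the slots of one vertex $i$. A negative vector activates the slots in one window that project into a set $B$:
$$w_i^+(c_i)=\mathbb E_{j\sim i}\big[w(j,\{i\}\times\Sigma,c)\big],\qquad w^-_{j,B}(c)=w\big(j,\{(i,\alpha)\in\Omega_j:\pi_{ij}(\alpha)\in B\},c\big).$$
Let $\mathcal P$ be the distribution of $w_i^+(c_i)$, and $\mathcal N$ that of $w^-_{j,B}(c)$, where $i$, $j$ and $c$ are uniform and $B$ is $\eta$-random. All these vectors have norm $1$, except that a unit-demand negative vector may be zero.

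### 3.3 An Allocation Reads Few Keys

Without keys, a menu could contain one entry for each $i$, designed to be valuable only when all slots of $i$ are active. These entries would favor $\mathcal P$ over $\mathcal N$ on every instance. The next lemma shows that the keys rule this out. It is essential that $\lambda$ does not depend on the instance, because $\lambda$ determines the soundness $s$ that we need.

**Lemma 3.4.** *For every integer $g\ge1$ there is a $\lambda$, depending only on $g$ and $\eta$, such that the following holds when $t$ is sufficiently large. Fix an allocation $x$ and a vertex $i\in I$. With probability at least $1-t^{-g/2}$ over $c_i$, there is a list $A\subseteq\Sigma$ of size at most $\lambda$ such that, with probability at least $1-\eta$ over the other keys,*
$$x\cdot w(j,S,c)\ge x\cdot w(j,\{i\}\times\Sigma,c)-2\eta\quad\text{whenever } j\sim i\text{ and }\{i\}\times A\subseteq S\subseteq\Omega_j.\tag{3.1}$$

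*Proof for a unit-demand buyer.* Call $\alpha$ *heavy* if $x$ gives the item $((i,\alpha),c_{(i,\alpha)})$ probability more than $\eta/|\Sigma|$. The entries of $x$ sum to at most $1$, so each label is heavy with probability at most $|\Sigma|/(\eta t)$, independently of the others. The probability of at least $g$ heavy labels is at most $(|\Sigma|^2/(\eta t))^g\le t^{-g/2}$.

Otherwise, let $A$ be the set of heavy labels. The remaining slots of $i$ contribute at most $\eta$ in total, and activating more slots never lowers the value of $x$. So (3.1) holds with $\lambda=g$. ∎

*Proof for an additive buyer.* Let $\psi$ be a nontrivial additive character of $\mathbb F_q$. For $\chi\in\mathbb F_q^{\Omega_j}$, let $|\chi|$ be the size of its support, and let $\chi c=\sum_\omega\chi_\omega c_\omega\in\mathbb F_q^\tau$. With $r$ and $y$ uniform, define
$$G_j(\chi,z)=\mathbb E_{r,y}\big[x_{(j,r,y)}\,\psi(\langle r,z\rangle-\langle\chi,y\rangle)\big].$$
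These are Fourier coefficients of a function with values in $[0,1]$, so $\sum_z|G_j(\chi,z)|^2\le1$ by Parseval's identity.

Draw an item from $w(j,S,c)$ and condition on $r$. If $\chi_\omega\ne0$, the expectation of $\psi(\chi_\omega y_\omega)$ is $(1-\eta)\psi(\chi_\omega\langle r,c_\omega\rangle)$ for $\omega\in S$, and $0$ for $\omega\notin S$. Expanding $x_{(j,r,y)}$ in the characters of $y$ therefore gives
$$x\cdot w(j,S,c)=\sum_{\chi:\ \mathrm{supp}\,\chi\subseteq S}(1-\eta)^{|\chi|}\,G_j(\chi,\chi c).\tag{3.2}$$

Let $\theta=\eta/Q$. Call a pair $(j,\chi)$ with $j\sim i$ and $\chi\ne0$ *heavy* if $|G_j(\chi,\chi c)|>\theta$. By Parseval, at most $\theta^{-2}$ values of $\chi c$ make a given pair heavy. There are at most $\deg(i)\,Q$ pairs. Let $M=\deg(i)\,Q\,\theta^{-2}$, which is a constant.

Call $\chi$ *local* if it is supported on $\{i\}\times\Sigma$. We regard a local $\chi$ as a vector in $\mathbb F_q^\Sigma$, whichever window it comes from. If local vectors $\chi_1,\dots,\chi_g$ are linearly independent, then $\chi_1c,\dots,\chi_gc$ are independent and uniform. By a union bound, the probability that some $g$ heavy pairs have linearly independent local vectors is at most $(M/t)^g\le t^{-g/2}$. This event depends only on $c_i$. Fix $c_i$ outside it.

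The set $\mathcal H$ of local vectors that occur in heavy pairs now spans a space of dimension less than $g$, so $|\mathcal H|\le q^g$. Choose an integer $d$ with $q^g(1-\eta)^d\le\eta$. Let $A$ be the union of the supports of the vectors $\chi\in\mathcal H$ with $|\chi|\le d$. These vectors are spanned by fewer than $g$ of them, so $|A|\le\lambda:=gd$.

If $\chi$ is not local, then $\chi c$ is still uniform given $c_i$. So with probability at least $1-M/t\ge1-\eta$ over the other keys, every heavy pair is local. Assume this, and compare (3.2) for $S$ and for $\{i\}\times\Sigma$.

The terms supported on $\{i\}\times A$ occur in both sums and cancel. Every other term is either not heavy, or has $\chi\in\mathcal H$ and $|\chi|>d$. The two sums therefore differ by at most $Q\theta+q^g(1-\eta)^d\le2\eta$, which proves (3.1). ∎

### 3.4 Separating and Dominating the Two Distributions

**Lemma 3.5.** *For every $\eta$ and every integer $C'\ge1$ there is an $s>0$ such that the following hold.*

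1. *If the instance has value $1$, there is a set $\mathcal X$ of at most $m_0$ deterministic allocations such that $\max_{x\in\mathcal X}x\cdot w\ge1-\eta$ for every positive vector $w$, and $\max_{x\in\mathcal X}x\cdot w\le\eta$ with probability at least $1-\eta$ over $w\sim\mathcal N$.*
2. *If the instance has value at most $s$, every $m_0^{C'}$-piece function $F$ satisfies $\mathbb E_{\mathcal P}[F]\le\mathbb E_{\mathcal N}[F]+6\eta$.*

*Proof.* For the first part, let $\sigma$ satisfy every edge. The set $\mathcal X$ has one allocation for each slot of the form $\omega=(i,\sigma(i))$ and each $z\in\mathbb F_q^\tau$. For a unit-demand buyer it is the item $(\omega,z)$. For an additive buyer it is the bundle $\{(j,r,y):j\sim i,\ y_\omega=\langle r,z\rangle\}$. Thus $|\mathcal X|\le|I|\,t\le m_0$.

The allocation with $z=c_\omega$ has value at least $1-\eta$ on $w_i^+(c_i)$. For a negative vector, we have $\sigma(j)\notin B$ with probability $1-\eta$. In that case no slot $(i,\sigma(i))$ is active, so every allocation in $\mathcal X$ has value at most $1/q\le\eta$.

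For the second part, let $g=6C'+2$. Take $\lambda$ from Lemma 3.4, and then $s$ from Lemma 3.3. After adding a constant to $F$, we may assume $F(0)=0$. Then every piece $(x,p)$ has $p\ge0$, and $F$ takes values in $[0,1]$ on all positive and negative vectors.

Draw the keys. For each $i$, let $(x_i,p_i)$ be the first piece that attains $F(w_i^+(c_i))$, and note that it depends only on $c_i$. Call $i$ *good* if (3.1) holds for $x_i$ with some list $A_i$ of size at most $\lambda$.

There are at most $t^{3C'}$ pieces. So except with probability $t^{3C'-g/2}=1/t\le\eta$ over $c_i$, Lemma 3.4 supplies a list for every piece. Given such a $c_i$, the piece $x_i$ is fixed, and (3.1) holds for it with probability at least $1-\eta$. Hence each $i$ is good with probability at least $1-2\eta$.

For good $i$, define
$$f_{ij}=\max\{0,\ x_i\cdot w(j,\{i\}\times\Sigma,c)-p_i-2\eta\}.$$
For other $i$, let $f_{ij}=0$ and $A_i=\emptyset$. When $i$ is good, the average of $f_{ij}$ over $j\sim i$ is at least $F(w_i^+(c_i))-2\eta$. It follows that
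$$\mathbb E_c\,\mathbb E_{ij\in E}[f_{ij}]\ge\mathbb E_{\mathcal P}[F]-4\eta.$$

If $\pi_{ij}(A_i)\subseteq B$, then all slots in $\{i\}\times A_i$ are active in $w^-_{j,B}(c)$. By (3.1) and $F\ge0$, we then have $F(w^-_{j,B}(c))\ge f_{ij}$. Applying Lemma 3.3 for each fixed $c$ gives
$$\mathbb E_{\mathcal N}[F]\ge\mathbb E_c\,\mathbb E_{ij\in E}[f_{ij}]-2\eta\ge\mathbb E_{\mathcal P}[F]-6\eta.\qquad∎$$

### 3.5 Building the Ladder

*Proof of Theorem 3.1.* We may assume $\epsilon<1$. Choose a rational $\gamma>0$ with $(1+\ln H)/(1+\gamma)\ge1+\ln H-\epsilon/2$, which fixes $L$. Choose a rational $\eta>0$ with $12(L+1)(1+\ln H)\,\eta\le\epsilon$. Apply Lemma 3.5 with $C'=(L+1)C+1$, and reduce from Theorem 3.2 with the resulting $s$.

A shape is assembled from $L+1$ *blocks* $w^0,\dots,w^L\in\mathbb R^{m_0}$. We concatenate the blocks for a unit-demand buyer, and take their tensor product for an additive buyer. In both cases the number of items satisfies $(L+1)m_0\le m\le m_0^{L+1}$. For the blocks we use, both constructions have two properties:

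- Every deterministic allocation $x$ for block $\ell$ lifts to a deterministic allocation whose value on the assembled vector is $x\cdot w^\ell$.
- If all blocks but one are fixed, a $K$-piece function of the assembled vector is a $K$-piece function of the remaining block.

For tensor products, these hold because every block is a probability vector.

To draw from $\mathcal W_\ell$, draw blocks $0,\dots,\ell-1$ from $\mathcal N$ and block $\ell$ from $\mathcal P$, all independently. Set every later block to the mean vector $\bar w=\mathbb E_{\mathcal P}[w]$. The assembled vector has norm $1$, so this defines a ladder $\mathcal D$. A draw from $\mathcal D$ is determined by a constant number of uniform choices from sets of size at most $t$. Listing all outcomes presents $\mathcal D$ explicitly in polynomial time.

Suppose the instance has value $1$. Let $\mathcal X_\ell$ be the lift of $\mathcal X$ from block $\ell$. By Lemma 3.5 and a union bound over blocks, these sets $(L+1)\eta$-separate $\mathcal D$. Their total size is at most $m$. By Lemma 2.4 and (2.1), they give a menu with revenue at least $1+\ln H-\epsilon$.

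Suppose the instance has value at most $s$. Let $F$ be an $(m^C+1)$-piece function, and note that $m^C+1\le m_0^{C'}$. We pass from $\mathcal W_{\ell-1}$ to $\mathcal W_\ell$ in two steps. Changing block $\ell-1$ from $\mathcal P$ to $\mathcal N$ lowers $\mathbb E[F]$ by at most $6\eta$, by Lemma 3.5. Changing block $\ell$ from $\bar w$ to a draw from $\mathcal P$ does not lower it, by Jensen's inequality. Thus
$$\mathbb E_{\mathcal W_{\ell-1}}[F]\le\mathbb E_{\mathcal W_\ell}[F]+6\eta.\tag{3.3}$$
Given a menu of size at most $m^C$, apply (3.3) to $F(w)=u(h_\ell w)/h_\ell$. Lemma 2.5 bounds its revenue by $1+6L\eta\le1+\epsilon$. ∎

### 3.6 Tight Thresholds

A *bi-criteria algorithm* takes an explicit distribution $\mathcal D$ and an integer $k$. In polynomial time, it outputs a menu of size $\mathrm{poly}(k,m)$, whose revenue we compare with $\mathrm{Rev}_k(\mathcal D)$. Since $H$ is a constant here, the size may also depend on $H$.

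**Theorem 3.6.** *Unless $\mathrm P=\mathrm{NP}$, for every $\epsilon>0$ there is no bi-criteria algorithm with any of the following guarantees.*

1. *Ratio $1+\ln H-\epsilon$ on $H$-bounded distributions, for any fixed $H>1$.*
2. *Additive error $1/e-\epsilon$ on distributions with $\|v\|\le1$.*
3. *Ratio $(1-\epsilon)\ln H$ for a unit-demand buyer with valuations in $[1,H]^m$, for any sufficiently large constant $H$.*

By Proposition 2.1, a single price matches all three bounds. The third part uses the normalization of [DHN14].

*Proof.* The revenue of a menu can be evaluated in polynomial time, so the first part follows from Theorem 3.1 with $k=m$. For the second, take $H=e$ and divide all valuations by $h_L\le e$. Before scaling, the gap between the two cases is arbitrarily close to $1$.

For the third, apply Theorem 3.1 with a small rational error $\delta$ and range $H'=\delta(H-1)$. Replace each $v$ by $\mathbf 1+v/\delta\in[1,H]^m$. In the Yes case, changing each item price $p$ to $1+p/\delta$ earns at least $(\ln H')/\delta$.

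In the No case, an entry $(x,p)$ offered to the new types acts like the entry $(x,\delta(p-x\cdot\mathbf 1))$ offered to the old ones. Both (3.3) and Lemma 2.5 allow negative prices, so the revenue is at most $1+(1+\delta)/\delta$. The ratio between the cases is at least $(\ln H')/(1+2\delta)$, which exceeds $(1-\epsilon)\ln H$ for small $\delta$ and large $H$. ∎

Subsampling shows that hardness persists until the menu is almost as long as the input.

**Theorem 3.7.** *Under randomized reductions, Theorem 3.1 holds with $m\le n^\epsilon$ and with $m^C$ replaced by $n^{1-\epsilon}$, where $n$ is the number of valuations in the list.*

*Proof.* Take the ladder above with $C\ge3/\epsilon$, and let $K=m^C$. Choose $n\in[Km^2,2Km^2]$ so that every $\mu_\ell n$ is an integer. Then $m\le n^\epsilon$ and $n^{1-\epsilon}\le K$. Replace each $\mathcal W_\ell$ by the empirical distribution of $\mu_\ell n$ independent samples. The result is a ladder given by a list of $n$ valuations.

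In the Yes case, Hoeffding's inequality shows that with high probability the same sets $2(L+1)\eta$-separate the new ladder. By our choice of $\eta$, the revenue is still at least $1+\ln H-\epsilon$.

In the No case, consider $(K+1)$-piece functions with $F(0)=0$. On shapes, pieces with $p>1$ can be discarded. Round each coordinate of each $x$ down to a multiple of $\eta/m$, and each $p$ down to a multiple of $\eta$. This changes $F$ by at most $\eta$, and leaves $\exp(O(Km\log m))$ functions.

Each level has $\Omega(Km^2)$ samples. By Hoeffding's inequality and a union bound, with high probability the empirical mean of every rounded function is within $\eta$ of its true mean, at every level. Then (3.3) holds for the new ladder with $12\eta$ in place of $6\eta$, and Lemma 2.5 bounds the revenue by $1+\epsilon$. ∎

## 4 Mechanism Design in the Sample Oracle Model

Suppose now that the seller can only draw samples from $\mathcal D$. A learner running in time $m^C$ can list at most $m^C$ menu entries. So for constant $H$, Theorem 3.1 already settles the case of learners that output menus, unless $\mathrm{NP}\subseteq\mathrm{BPP}$. However, a short program can implement an exponentially large menu. In this section we handle all such programs, at the cost of a cryptographic assumption.

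### 4.1 Background and Notation

An *efficient learner* draws samples from an $H$-bounded distribution and runs in time $\mathrm{poly}(m)$. Sampled valuations are written with $\mathrm{poly}(m)$ bits. The learner outputs a circuit, possibly randomized, that maps a valuation to an allocation and a payment in $[0,H]$. For every such distribution, we require that with probability at least $2/3$ the circuit is truthful in expectation on the support of the distribution.

Call a residue modulo $q$ *small* if it has a representative of absolute value less than $q/8$.

**Assumption 4.1.** *There are a constant $\zeta\in(0,1/2)$, an efficiently computable modulus $2\le q(d)\le\mathrm{poly}(d)$, and noise distributions on $\mathbb Z_q$ that are small with probability at least $2/3$, for which the following holds. No randomized algorithm running in time $2^{d^{1/2+\zeta}}$ distinguishes these two oracles with advantage $1/4$ for all large $d$.*

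- *The **real** oracle fixes a uniform secret $s\in\mathbb Z_q^d$. Each call returns $(a,\langle a,s\rangle+e)$, with a fresh uniform $a\in\mathbb Z_q^d$ and fresh noise $e$.*
- *The **null** oracle returns independent uniform elements of $\mathbb Z_q^d\times\mathbb Z_q$.*

For $q=2$ this is learning parity with constant noise, for which the Blum–Kalai–Wasserman algorithm takes time $2^{O(d/\log d)}$ [BKW03]. For larger $q$ and Gaussian noise it is learning with errors [Reg09]. Hardness of either problem suffices.

**Theorem 4.2.** *Let $\epsilon>0$, let $H=H(m)\in(1,m]$ be efficiently computable, and let the buyer be either unit-demand or additive. Under Assumption 4.1, no efficient learner outputs, with probability $2/3$, a mechanism of revenue at least $1+\epsilon$ on every $H$-bounded distribution $\mathcal D$ with*
$$\mathrm{Price}(\mathcal D)=1\qquad\text{and}\qquad\mathrm{Rev}_m(\mathcal D)\ge(1-\epsilon)(1+\ln H).$$
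*In particular, for every $\epsilon'>0$, no efficient learner approximates $\mathrm{Rev}_m$ within a ratio $(1-\epsilon')(1+\ln H)$.*

### 4.2 Menus That Decrypt

Fix a constant $\eta>0$, and suppose $L=O(d)$. We first encrypt a level $\ell\in\{0,\dots,L\}$. Write it with $b=\lceil\log_2(L+2)\rceil$ bits, and repeat each bit $T=\lceil18\ln(b/\eta)\rceil$ times. For each of the resulting $R=bT$ bits, call the oracle, and add $\lfloor q/2\rfloor$ to the last coordinate if the bit is $1$. The ciphertext consists of vectors $a_1,\dots,a_R\in\mathbb Z_q^d$ and the vector of last coordinates $y\in\mathbb Z_q^R$.

To decrypt, read the $i$th bit as $0$ exactly when $y_i-\langle a_i,s\rangle$ is small, and take majorities. A bit is read correctly whenever its noise is small, because $\lfloor q/2\rfloor\ge q/3$. By Hoeffding's inequality, decryption fails with probability at most $be^{-T/18}\le\eta$. Note that decryption needs only $y$ and the $R$ inner products.

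A menu cannot compute these inner products directly. Instead it has an entry for every possible *claim* about them, and we arrange that only the true claim is valuable to the buyer.

**Lemma 4.3.** *For some $m_1\le2^{\sqrt d\,\mathrm{polylog}\,d}$, there is a map from ciphertexts to shapes on $m_1$ items, computable in time $\mathrm{poly}(m_1)$ without the secret, with the following property. For any secret $s$, let $\mathcal W_\ell$ be the distribution of the shape of an encryption of $\ell$. Then this ladder is $\eta$-separated by sets of total size at most $m_1$.*

*Proof.* Let $\nu=\lceil\sqrt d\,\rceil$, and let $\mathbb F$ be a prime field of size $\mathrm{poly}(d)$ with $|\mathbb F|>\max(dq^2,2\nu/\eta)$. Represent residues by the integers $0,\dots,q-1$. Arrange a vector $a\in\mathbb Z_q^d$ as a $\nu\times\nu$ matrix, padded with zeros. Let $\tilde a:\mathbb F\to\mathbb F^\nu$ be the polynomial map of degree less than $\nu$ whose values at $1,\dots,\nu$ are the rows of this matrix. Define $\tilde s$ in the same way.

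As in [AW09], the polynomial $\Phi_a(r)=\langle\tilde a(r),\tilde s(r)\rangle$ has degree less than $2\nu$, and
$$\sum_{r=1}^\nu\Phi_a(r)=\langle a,s\rangle\quad\text{in }\mathbb F.$$
Since $|\mathbb F|>dq^2$, this sum determines the inner product over the integers, and hence modulo $q$.

A *claim* is a tuple $(y',\Psi_1,\dots,\Psi_R)$, where $y'\in\mathbb Z_q^R$ and each $\Psi_i$ is a polynomial over $\mathbb F$ of degree less than $2\nu$. Its *level* is the result of decrypting $y'$ with the integer representing $\sum_{r=1}^\nu\Psi_i(r)$ in place of the $i$th inner product. The *true claim* for a ciphertext is $(y,\Phi_{a_1},\dots,\Phi_{a_R})$. Its level is the decryption of the ciphertext.

For $r\in\mathbb F$, define two views:
$$\text{the ciphertext's view }\big(r,y,\tilde a_1(r),\dots,\tilde a_R(r)\big),\qquad\text{the claim's view }\big(r,y',\tilde s(r),\Psi_1(r),\dots,\Psi_R(r)\big).$$
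Two tuples of these forms *agree* if they have the same $r$, satisfy $y=y'$, and satisfy $\langle\tilde a_i(r),\tilde s(r)\rangle=\Psi_i(r)$ for every $i$. This can be checked from the two tuples alone. The true claim agrees with the ciphertext at every $r$. Any other claim agrees at no more than a $2\nu/|\mathbb F|\le\eta$ fraction of the points, since either $y'\ne y$ or some $\Psi_i\ne\Phi_{a_i}$.

We now define a shape $w$ for each ciphertext and an allocation $x$ for each claim.

- **Unit-demand buyer.** The items are all tuples with the form of a claim's view. The shape is the indicator of the items that agree with the ciphertext's view at their point $r$. The allocation is the lottery that gives the claim's view at a uniform $r$.
- **Additive buyer.** The items are all tuples with the form of a ciphertext's view. The shape gives value $1/|\mathbb F|$ to each of the ciphertext's $|\mathbb F|$ views. The allocation is the bundle of items that agree with the claim's view at their point $r$.

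In both cases $\|w\|=1$, the shape is computed without $s$, and $x\cdot w$ equals the fraction of points at which the two views agree. Let $\mathcal X_\ell$ consist of the allocations of the claims of level $\ell$. Both conditions of Definition 2.3 then hold whenever decryption is correct. Finally, the numbers of items and of claims are at most $|\mathbb F|^{O(\nu R)}=2^{\sqrt d\,\mathrm{polylog}\,d}$, and we pad with worthless items if necessary. ∎

### 4.3 From a Learner to a Distinguisher

*Proof of Theorem 4.2.* Suppose such a learner exists. We may assume $\epsilon<1$. Choose constants $\gamma,\eta>0$ with $(1-3\eta)/(1+\gamma)\ge1-\epsilon$. Take $1/(1+\gamma)$ to be a dyadic rational, so that levels can be sampled exactly.

Given $d$, let $m=2^{\lceil d^{(1+\zeta)/2}\rceil}$. Then $L=O(\log m)=O(d)$, and $m_1\le m$ for large $d$. Add worthless items so that there are exactly $m$.

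The distinguisher generates valuations by drawing a level $\ell$, encrypting it with its oracle, and multiplying the resulting shape by $h_\ell$. It runs the learner on these valuations. It then uses $O(H^2/\epsilon^2)$ fresh valuations to estimate the revenue of the output circuit within $\epsilon/4$, with success probability $0.99$. It accepts if the estimate exceeds $1+\epsilon/2$.

With the real oracle, the valuations form a ladder for each fixed secret. By Lemmas 4.3 and 2.4 and by (2.1), this ladder satisfies the conditions of the theorem. So the distinguisher accepts with probability at least $\frac23\cdot0.99=0.66$.

With the null oracle, the ciphertext is uniform whatever the level, so $\mathcal W_0=\dots=\mathcal W_L$. Every type used in the proof of Lemma 2.5 lies in the support, and the lemma applies with $\xi=0$. Hence every mechanism that is truthful on the support earns at most $1$, and the distinguisher rejects with probability at least $0.66$.

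The advantage is at least $0.32$. The running time is $\mathrm{poly}(m)=2^{O(d^{(1+\zeta)/2})}$, which contradicts Assumption 4.1. ∎

**Remarks.** Exact truthfulness is not needed. Suppose utilities are nonnegative, and a buyer of type $v$ gains at most $\rho(v)$ by misreporting. In the null case, the inequality for level $\ell$ in Lemma 2.5 acquires the extra term $\mathbb E[\rho(h_{\ell+1}w)]/h_{\ell+1}$. Since $1/h_\ell\le(1+1/\gamma)\mu_\ell$, the revenue is at most $1+(1+1/\gamma)\,\mathbb E[\rho(v)]$. So the theorem also covers mechanisms whose expected regret is below a constant depending only on $\epsilon$.

If Assumption 4.1 holds for every $\zeta<1/2$, we may take $\log_2 m$ to be any power of $d$ above $\sqrt d$. The same proof then rules out learners running in time $m^{(\log m)^{1-\delta}}$, for every $\delta>0$.

## 5 A PTAS for Menus of Constant Size

We finish by extending the single-lottery PTAS of [CCD+15]. The proof combines their sparsification, which goes back to [LMM03], with the standard device of discounting prices to absorb rounding errors (see, e.g., [DHN14]).

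**Theorem 5.1.** *For a unit-demand buyer with $n$ explicit types in $[0,1]^m$, where $m\ge2$, a menu of size at most $k$ with revenue at least $\mathrm{Rev}_k(\mathcal D)-\epsilon$ can be found in time $\mathrm{poly}(n)\cdot m^{O(k\log(k/\epsilon)/\epsilon^4)}$.*

*Proof.* Let $\rho=\epsilon/5$, $\delta=\rho^2/3$, and $s=\lceil\ln(2k/\rho)/(2\delta^2)\rceil$. Start from a menu with prices in $[0,1]$ whose revenue is within $\rho$ of $\mathrm{Rev}_k(\mathcal D)$. Replace each lottery by the empirical distribution of $s$ draws from it, counting "no item" as an outcome. Replace each price $p$ by $(1-\rho)p$, rounded down to a multiple of $\delta$.

Fix a type $v$. By Hoeffding's inequality, with probability at least $1-\rho$ his values for all the lotteries change by at most $\delta$. Suppose this happens. If he chose $(x,p)$ before and now chooses the image of $(x',p')$, then
$$x\cdot v-p\ge x'\cdot v-p'\qquad\text{and}\qquad x'\cdot v-(1-\rho)p'+3\delta\ge x\cdot v-(1-\rho)p .$$
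Adding these gives $p'\ge p-3\delta/\rho=p-\rho$, so he now pays at least $p-3\rho$.

The expected loss from the replacement is thus at most $4\rho$, and some menu of the new form is within $\epsilon$ of $\mathrm{Rev}_k(\mathcal D)$. There are at most $\big((m+1)^s(1+1/\delta)\big)^k$ such menus, and we try them all. ∎
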